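\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\M}{\mathcal{M}}
\begin{document}

\begin{center}
{\LARGE\bf Bounding the MSSM contribution to the\\[0.2cm]
$\bar B\to D\tau\bar\nu_\tau$ and $\bar B\to D^*\tau\bar\nu_\tau$ puzzle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the supersymmetric penguin correction to the $W\ell\nu$ coupling is
an exact difference of sums of squares. From this we derive closed-form upper and
lower bounds, valid at one loop for arbitrary masses, mixings and phases of the
$R$-parity conserving MSSM. The wino term of the lower bound is asymptotically
attained. For loop masses above $m\ge M_W$, $\tan\beta\le70$ and slepton isospin
splittings up to 150 GeV, the penguins raise $R(D)$ and $R(D^*)$ by at most
$1.2\%\,(100~{\rm GeV}/m)^2$. At the benchmark for which a 10\% increase has been
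reported, the limit is $0.03\%$. We also bound the boxes for arbitrary squark
flavour violation, and extend the penguin bound to the $B-L$ model.
\end{abstract}

\section{Introduction}

Semileptonic $B$-decays test whether the weak charged current treats all leptons
alike, as it does in the Standard Model (SM). The most discussed observables are
\begin{equation}
R(D^{(*)})=\frac{{\rm BR}(\bar B\to D^{(*)}\tau\bar\nu_\tau)}
{{\rm BR}(\bar B\to D^{(*)}l\bar\nu_l)},\qquad l=e,\mu .
\end{equation}
The preliminary 2026 world averages \cite{PR} and the SM expectations \cite{Fang} are
\begin{align}
R(D)&=0.358\pm0.024, & R(D)^{\rm SM}&=0.296\pm0.004,\\
R(D^*)&=0.278\pm0.010, & R(D^*)^{\rm SM}&=0.254\pm0.005.
\end{align}
The excesses are about 21\% and 9\%, with a combined significance of $3.4\sigma$.

Boubaa, Khalil and Moretti \cite{BKM} proposed that lepton penguins in the Minimal
Supersymmetric Standard Model (MSSM) raise both ratios by about 10\%, if charginos
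and neutralinos are light and staus are heavy. With Un, they later reported
agreement with the data within $1\sigma$ in the $B-L$ model with inverse seesaw
\cite{BKMU}. Studies of the same vertex in other decays
\cite{CHP,HMY,KRM,RST,MPP,BER} point to much smaller effects. The closest to our
work is that of Ramsey-Musolf, Su and Tulin \cite{RST}. They noted that the mass
dependence of vertex and leg corrections cancels when $SU(2)_L$ is unbroken, and
that heavy sleptons decouple. Their scan over the first two generations, without
flavour or left-right slepton mixing, gave effects of order $10^{-3}$. The general
one-loop matching at dimension six is also available \cite{KLPW}. To our knowledge,
however, no bound has been proved for the general parameter space, including large
$\tan\beta$, large slepton mixing and masses near $M_W$.

In this article we prove such a bound, without expanding in the Higgs vacuum
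expectation values. It replaces the scan of Ref.~\cite{BKM} by a statement about
every spectrum, and it shows that the enhancement reported there cannot occur. We
borrow two ideas: the representation of a charge as an overlap of light-front wave
functions \cite{BD}, and the observation that symmetry breaking renormalises a
charge only at second order \cite{AG}.

Sect.~\ref{s2} gives an exact formula for the penguin in any model with new scalars
and fermions. The MSSM bounds are derived in Sect.~\ref{s3}. Sect.~\ref{s4}
discusses the experimental input, Sect.~\ref{s5} evaluates the bounds and
Sect.~\ref{s6} concludes.

\section{Model Independent Contributions to $R(D)$ and $R(D^*)$}\label{s2}

For $\ell=e,\mu,\tau$ we write, with $v=246$ GeV,
\begin{align}
{\cal H}_{\rm eff}=\frac{2V_{cb}}{v^2}\Big\{&
\big[\bar c\gamma^\mu\big((1+g_{VL})P_L+g_{VR}P_R\big)b\big][\bar\ell\gamma_\mu P_L\nu]\nonumber\\
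&+[\bar c(g_{SL}P_L+g_{SR}P_R)b][\bar\ell P_L\nu]
+g_T[\bar c\sigma^{\mu\nu}P_Lb][\bar\ell\sigma_{\mu\nu}P_L\nu]\Big\}.
\end{align}
We work at one loop and drop terms suppressed by external masses and momenta over
loop masses. Linearising the rates given in Eqs.~(8)--(11) of Ref.~\cite{BKMU}, and
dropping interference terms proportional to $m_l$, gives
\begin{align}
\frac{\Delta R(D)}{R(D)}&=\re\big[2(g^\tau_{VL}-g^l_{VL})+2(g^\tau_{VR}-g^l_{VR})
+1.42(g^\tau_{SR}+g^\tau_{SL})+1.09g^\tau_T\big],\label{RD}\\
\frac{\Delta R(D^*)}{R(D^*)}&=\re\big[2(g^\tau_{VL}-g^l_{VL})-1.77g^\tau_{VR}+1.73g^l_{VR}
+0.094(g^\tau_{SR}-g^\tau_{SL})-4.46g^\tau_T\big].\label{RDs}
\end{align}
Corrections to the $W$ propagator and to the left-handed quark vertex cancel, and a
lepton-universal $g_{VR}$ almost cancels. Tree-level $H^\pm$ exchange gives
$g_{SR}<0$ and so interferes destructively. A relative shift $\delta_\ell$ of the
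$W\ell\nu_\ell$ coupling gives
\begin{equation}\label{dR}
\Delta R/R=2(\delta_\tau-\delta_l)
\end{equation}
for both ratios. Flavour off-diagonal couplings enter only quadratically. Thus the
data require $\delta_\tau-\delta_l\gtrsim0.05$ if penguins are the explanation.

To compute $\delta_\ell$, consider Weyl fermions $\psi_a$ with mass matrix $M$ and
scalars $\phi_i$ with squared-mass matrix $S>0$, both taken after symmetry
breaking. They couple to the doublet $L_\alpha=(\nu,\ell)$ through
\begin{equation}
{\cal L}=-Y_\alpha^{ai}L_\alpha\psi_a\phi_i^*+{\rm h.c.}
\end{equation}
Let $T_\psi$ and $T_\phi$ be the isospin generators on the fermion space $F$ and the
scalar space $\Phi$. The conjugate space $\bar F$ carries $\bar T_\psi=-T_\psi^T$. By
gauge invariance, $Y_\nu$ and $Y_\ell$ form a doublet in $\bar F\otimes\Phi$.

Put $\kappa=1/16\pi^2$ and use the mass basis, with fermion masses $m_a$ and squared
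scalar masses $s_i$. At zero momentum the standard leg correction and the two
triangles are
\begin{align}
Z_\alpha&=\kappa\sum|Y_\alpha^{ai}|^2I(m_a^2,s_i,s_i),\qquad
V_\phi=\kappa\sum Y_\nu^{aj*}(T^+_\phi)_{ji}Y_\ell^{ai}\,I(m_a^2,s_i,s_j),\\
V_\psi&=\kappa\sum Y_\nu^{bi*}Y_\ell^{ai}\Big\{(\bar T^+_\psi)_{ba}
\big[I(m_a^2,m_b^2,s_i)-\tfrac12\big]+(T^+_\psi)_{ba}m_am_bJ(m_a^2,m_b^2,s_i)\Big\},
\end{align}
and $\delta_\ell=\re(V_\phi+V_\psi)-\frac12(Z_\nu+Z_\ell)$. The loop functions are
\begin{align}
I(a,b,c)&=\int dw_1dw_2\,\ln\frac{U}{w_1a+w_2b+w_3c},\\
J(a,b,c)&=\int\frac{dw_1dw_2}{w_1a+w_2b+w_3c}=\int_0^\infty\frac{t\,dt}{(t+a)(t+b)(t+c)},
\end{align}
where $w_i\ge0$, $\sum w_i=1$, and $\ln U$ stands for the ultraviolet pole plus
$\ln\tilde\mu^2$.

Now let $H_{ai}=u+xm_a^2+(1-x)s_i$ and $\int_*=\int_0^1x\,dx\int_0^Udu$. Combining
two denominators with a Feynman parameter gives, as $U\to\infty$,
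\begin{equation}
\int_*\frac{u}{H_{ai}H_{bi}}=I-\frac12,\qquad
\int_*\frac{1}{H_{ai}H_{bi}}=J,\qquad
\int_*\frac{u+m_a^2}{H_{ai}H_{aj}}=I ,
\end{equation}
with the arguments they have in $V_\psi$, $V_\psi$ and $V_\phi$ respectively. The last
relation also uses $\int_0^1dx\,[(1-2x)\ln E+xm^2/E]=\frac12$ for $E=xm^2+(1-x)s$,
which follows on integrating by parts.

All the graphs therefore have the same measure. On $(\bar F\oplus F)\otimes\Phi$ define
\begin{equation}
\M=\begin{pmatrix}0&M\\M^\dagger&0\end{pmatrix},\qquad H=u+x\M^2+(1-x)S,\qquad
\Psi_\alpha=(\sqrt u+\M)H^{-1}Y_\alpha ,
\end{equation}
and let $T={\rm diag}(\bar T_\psi,T_\psi)$ be the fermion isospin. Adding the graphs,
we obtain
\begin{equation}\label{master}
\delta_\ell=\kappa\int_*q,\qquad
q=\re\langle\Psi_\nu|T^++T^+_\phi|\Psi_\ell\rangle-\tfrac12|\Psi_\nu|^2-\tfrac12|\Psi_\ell|^2 .
\end{equation}
The form $q$ vanishes when $(\Psi_\nu,\Psi_\ell)$ is a doublet, which is the Ward
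identity. In particular the result is finite, and we set $U=\infty$.

Eq.~(\ref{master}) gives a sign rule at once. If the two-particle states have only
isospin $0$ or $\frac12$, then $T^++T^+_\phi$ has norm at most one, so $\delta_\ell\le0$.
This covers the Yukawa-induced Higgs penguins, whose intermediate states are a
scalar doublet and $\ell_R$. They can only lower the $\tau$ coupling. For light
leptons they are of order $\kappa y_\mu^2\lesssim10^{-5}$, and we neglect them.

\section{SUSY Contributions to $b\to c\tau\nu_\tau$}\label{s3}

In the MSSM the $\psi_a$ are the electroweakinos and the $\phi_i$ are the sleptons.
Our main result is that, for every lepton flavour and all values of the parameters,
\begin{align}
\delta_\ell&\le\phantom{-}\kappa\Big[\tfrac g2\sqrt\Sigma+g'\sqrt{A_B}
+y\sqrt{\tfrac12A_W+\tfrac14\Sigma}\,\Big]^2,\label{up}\\
\delta_\ell&\ge-\kappa\Big[g\sqrt{A_C}+g'\sqrt{A_B+\tfrac14\Sigma}
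+y\sqrt{A_C+\tfrac12A_W+\tfrac14\Sigma}\,\Big]^2.\label{low}
\end{align}
Here $y$ is the superpotential Yukawa coupling of $\ell$, and
\begin{align}
A_C&=M_W^2\,J(m_0^2,m_C^2,m_s^2),\\
A_X&=M_X^2\,J\big(m_0^2,\max(m_0^2,M_X^2),m_s^2\big),\qquad X=B,W,\quad M_B=g'v/2,\\
\Sigma&=\min\Big\{\frac{\xi^2}{2}J(m_0^2,m_s^2,m_s^2),\;
\frac{\Lambda^2+m_s^2}{\Lambda^2-m_s^2}\ln\frac{\Lambda}{m_s}-1\Big\}.\label{Sig}
\end{align}
The masses $m_0\ge0$, $m_C\ge m_0$ and $m_s>0$ are lower bounds on all
electroweakino, chargino and slepton masses respectively. Sneutrinos count as
sleptons, and $\Lambda$ is an upper bound on the slepton masses. The isospin
splitting is the operator norm
\begin{equation}\label{xi}
\xi=\big\|S_e^{1/2}\iota-\iota S_\nu^{1/2}\big\| ,
\end{equation}
where $S_e$ ($6\times6$) and $S_\nu$ ($3\times3$) are the charged and neutral blocks
of $S$, and $\iota$ maps each sneutrino to its left-handed partner. The second entry
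in Eq.~(\ref{Sig}) needs no assumption on $\xi$.

We derive Eqs.~(\ref{up}) and (\ref{low}) in five steps. Throughout,
$\|\chi\|^2=\int_*|\chi|^2$ for a vector $\chi(x,u)$. Subscripts $B$, $W$ and $H$ on a
norm select its bino, wino and higgsino components.

\paragraph{Sums of squares.}
Split $\Psi_\alpha=N_\alpha+C_\alpha$ into parts with a neutral and a charged fermion.
Identify sneutrinos with left-handed sleptons through $\iota$, and let $\Pi_L$ project
on the latter. Put $P_\ell=T^+C_\ell$ and $P_\nu=T^-C_\nu$. Then
\begin{equation}\label{q0}
q=\re\big[\langle N_\nu|N_\ell\rangle+\langle N_\nu|P_\ell\rangle+\langle P_\nu|N_\ell\rangle\big]
-\tfrac12\sum_\alpha\big(|N_\alpha|^2+|C_\alpha|^2\big).
\end{equation}
Winos are triplets and higgsinos are doublets, so $|P|_W^2=2|C|_W^2$,
$|P|_H^2=|C|_H^2$ and $|P|_B=0$. Completing squares gives
\begin{equation}\label{q1}
q=\tfrac12|N_\nu+N_\ell|^2-\tfrac14|P_\ell-2N_\nu|^2-\tfrac14|P_\nu-2N_\ell|^2
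-\tfrac14\big(|C_\nu|_H^2+|C_\ell|_H^2\big).
\end{equation}
Doing so separately for each fermion species gives $q=q_+-q_-$, where
\begin{align}
q_+&=\tfrac12|N_\nu+N_\ell|_W^2+\tfrac14|\Pi_L(N_\nu+N_\ell)|_H^2,\label{qp}\\
q_-&=\tfrac12|N_\nu-N_\ell|_B^2+\tfrac14|P_\ell-2N_\nu|_W^2+\tfrac14|P_\nu-2N_\ell|_W^2\nonumber\\
&\quad+\tfrac12|P_\ell-N_\nu|_H^2+\tfrac12|P_\nu-N_\ell|_H^2+\tfrac14|\Pi_L(N_\nu-N_\ell)|_H^2 .
\end{align}
Hence $-\kappa\int_*q_-\le\delta_\ell\le\kappa\int_*q_+$. Both $(\int_*q_\pm)^{1/2}$ are
seminorms in $Y$. By the triangle inequality, we may treat the wino, bino and
Yukawa couplings one at a time.

\paragraph{The three couplings.}
Up to a phase for each coupling,
\begin{align}
Y_\nu&=\tfrac{g}{\sqrt2}\big(e_3\otimes\tilde\nu+\sqrt2\,e_+\otimes\tilde\ell_L\big)
-\tfrac{g'}{\sqrt2}e_B\otimes\tilde\nu+y\,e_H^+\otimes\tilde\ell_R,\\
Y_\ell&=\tfrac{g}{\sqrt2}\big(\sqrt2\,e_-\otimes\tilde\nu-e_3\otimes\tilde\ell_L\big)
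-\tfrac{g'}{\sqrt2}e_B\otimes\tilde\ell_L+y\,e_H^0\otimes\tilde\ell_R .
\end{align}
The $e$'s are unit vectors in $\bar F$, with $T^+e_-=-T^-e_+=\sqrt2\,e_3$ and
$T^-e_H^+=e_H^0$. Let $r_k^\nu$, $r_k^e$ and $h_{0,+}$ be the images under
$(\sqrt u+\M)H^{-1}$ of $e_k\otimes\tilde\nu$, $e_k\otimes\tilde\ell_L$ and
$e_H^{0,+}\otimes\tilde\ell_R$. Define
\begin{equation}
\Delta_k=r_k^\nu-r_k^e,\qquad a_-=\tfrac1{\sqrt2}T^+r_-^\nu-r_3^\nu,\qquad
a_+=-\tfrac1{\sqrt2}T^-r_+^e-r_3^e .
\end{equation}
For each coupling on its own, Eqs.~(\ref{q0}) and (\ref{q1}) give
\begin{align}
q^{(g)}&=g^2\big(\tfrac14|\Delta_3|^2-Q\big),\qquad
Q=\tfrac12\big(|a_+|^2+|a_-|^2\big)+\tfrac14\big(|r_+^e|_H^2+|r_-^\nu|_H^2\big),\label{qg}\\
q^{(g')}&=-\tfrac14g'^2|\Delta_B|^2,\qquad
q^{(y)}=\tfrac12y^2\big(|h_+|_W^2-|T^-h_+-h_0|^2\big).\label{qy}
\end{align}
With $\Pi_B$ the bino projector, Eq.~(\ref{qp}) gives
\begin{gather}
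q_+^{(g)}\le\tfrac14g^2|\Delta_3|^2,\qquad
q_+^{(g')}\le\tfrac14g'^2\big|(1-\Pi_B)(r_B^\nu+r_B^e)\big|^2,\nonumber\\
q_+^{(y)}\le y^2\big(\tfrac12|h_0|_W^2+\tfrac14|\Pi_Lh_0|^2\big).\label{qplus}
\end{gather}
In the remaining steps we prove that
\begin{gather}
\|\Delta_k\|^2\le\Sigma,\qquad\|\Pi_Lh_0\|^2\le\Sigma,\label{e1}\\
\|(1-\Pi_B)r_B^{\nu,e}\|^2\le A_B,\qquad\|h_0\|_W^2\le A_W,\qquad
\|T^-h_+-h_0\|^2\le2A_C,\label{e2}\\
\textstyle\int_*Q\le A_C.\label{e3}
\end{gather}
Inserting these in Eq.~(\ref{qplus}) gives the three terms of Eq.~(\ref{up}).
Inserting them in $q_-=q_+-q$, with Eqs.~(\ref{qg}) and (\ref{qy}), gives the three
terms of Eq.~(\ref{low}).

\paragraph{Slepton splitting.}
On a fermion of mass $m_a$ we have $H=(1-x)(z+S)$, where $z=(u+xm_a^2)/(1-x)$. Put
$D(z)=(z+S_e)^{-1}\iota-\iota(z+S_\nu)^{-1}$. At fixed $z$ the range of $x$ is
$0<x<z/(z+m_a^2)$, and integrating over it gives
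\begin{equation}\label{Dk}
\|\Delta_k\|^2=\frac12\sum_a|e_k^a|^2\int_0^\infty\frac{z^2dz}{z+m_a^2}\,|D(z)\tilde\nu|^2 ,
\qquad\sum_a|e_k^a|^2=1 .
\end{equation}
Since $\iota^\dagger\tilde\ell_R=0$, the same formula with $D^\dagger\tilde\ell_R$ gives
$\|\Pi_Lh_0\|^2$. The operator $D$ obeys two bounds:
\begin{equation}
\|D\|\le\frac{\xi}{\sqrt z\,(z+m_s^2)},\qquad
\|D\|\le\frac1{z+m_s^2}-\frac1{z+\Lambda^2}.
\end{equation}
For the first, write
$2i\sqrt z\,(z+S)^{-1}=(S^{1/2}-i\sqrt z)^{-1}-(S^{1/2}+i\sqrt z)^{-1}$ and apply the
resolvent identity to each term. For the second, subtract from both resolvents in
$D$ the midpoint of the interval $[(z+\Lambda^2)^{-1},(z+m_s^2)^{-1}]$. We insert the
first bound in Eq.~(\ref{Dk}) with $m_a\to m_0$, and the second with $m_a\to0$. This
yields the two entries of Eq.~(\ref{Sig}) and proves Eq.~(\ref{e1}).

\paragraph{Gaugino--higgsino mixing.}
Each vector $\chi$ in Eqs.~(\ref{e2}) and (\ref{e3}) is built on a single unit slepton
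vector, with operators that act on fermions and preserve $\bar F$ and $F$. We expand
the slepton vector in orthogonal eigenstates of $S$. For eigenvalue $s$, put
\begin{equation}
t=\frac{u+(1-x)s}{x},\qquad G=(\M-i\sqrt t)^{-1}=\frac{i\sqrt t+\M}{t+\M^2}.
\end{equation}
Let $\hat\chi(t)$ be the fermion vector obtained from $\chi$ by replacing
$(\sqrt u+\M)H^{-1}$ with $G$. Since $H=x(t+\M^2)$, we have
$|\chi|^2=x^{-2}[(u/t)|\hat\chi|_{\bar F}^2+|\hat\chi|_F^2]$. Integrating over
$s/(s+t)<x<1$ gives
\begin{equation}\label{hat}
\|\chi\|^2=\int_0^\infty\frac{t\,dt}{t+s}\Big[\tfrac12|\hat\chi|^2_{\bar F}+|\hat\chi|_F^2\Big]
\le\int_0^\infty\frac{t\,dt}{t+m_s^2}\,|\hat\chi|^2 .
\end{equation}
The right-hand side does not depend on $s$, so the inequality holds for any slepton
mixing. Also $\|G\|^2\le1/(t+m_0^2)$, with $m_C$ in place of $m_0$ on charged states.

In the neutral sector, let $\Pi$ be a projector with $\Pi e=0$. Put $r=Ge$ and
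$n=\|\Pi\M(1-\Pi)\|$. Projecting $(\M-i\sqrt t)r=e$ gives
$(\Pi\M\Pi-i\sqrt t)\Pi r=-\Pi\M(1-\Pi)r$. If $m_\Pi$ is the smallest singular value of
$\Pi\M\Pi$ on the range of $\Pi$, it follows that
$(t+m_\Pi^2)|\Pi r|^2\le n^2(|r|^2-|\Pi r|^2)$. Applying $\M$ to the corresponding
singular vector shows that $m_\Pi^2+n^2\ge m_0^2$. Therefore
\begin{equation}
|\Pi Ge|^2\le\frac{n^2}{(t+m_0^2)\,(t+\max(m_0^2,n^2))}.
\end{equation}
The neutralino mass matrix has $n=M_B$ for $\Pi=1-\Pi_B$, and $n=M_W$ for the wino
projector. With Eq.~(\ref{hat}), this proves the first two bounds in Eq.~(\ref{e2}).

Next we use $[T^\pm,G]=-G[T^\pm,\M]G$. The commutator $[T^\pm,\M]$ is the
gaugino--higgsino mixing term with the vacuum expectation values rotated into the
charged direction. It maps the four basis states of charge $\mp1$ to mutually
orthogonal neutral states. Their lengths are
\begin{equation}\label{comm}
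\tilde W^+:\ \sqrt2M_Ws_\beta,\quad\tilde H_u^+:\ M_Zs_\beta,\quad
\tilde W^-:\ \sqrt2M_Wc_\beta,\quad\tilde H_d^-:\ M_Zc_\beta,
\end{equation}
where a field and its conjugate have the same entry. None exceeds $\sqrt2M_W$. Hence
$|T^-\hat h_+-\hat h_0|^2\le2M_W^2/[(t+m_0^2)(t+m_C^2)]$, which completes Eq.~(\ref{e2}).

\paragraph{The wino term.}
The chargino mass matrix is
\begin{equation}
X=\begin{pmatrix}M_2&ws_\beta\\wc_\beta&\mu\end{pmatrix},\qquad w=\sqrt2M_W,
\end{equation}
with rows $(\tilde W^-,\tilde H_d^-)$ and columns $(\tilde W^+,\tilde H_u^+)$. Put
$d=\det X$ and
\begin{equation}
K=\det(t+X^\dagger X)=t^2+t(|M_2|^2+|\mu|^2+w^2)+|d|^2\ge(t+m_C^2)^2 .
\end{equation}
The $\bar F$ and $F$ parts of $\hat r_+$ are the first columns of
$i\sqrt t\,(t+XX^\dagger)^{-1}$ and $X^\dagger(t+XX^\dagger)^{-1}$. For $\hat r_-$, replace
$X$ by $X^T$. The wino entries of the two $F$ parts have equal moduli. The higgsino
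entries have the following moduli, in units of $w/K$:
\begin{equation}
\begin{array}{c|cc}
&\bar F&F\\\hline
\hat r_+&\sqrt t\,|c_\beta M_2^*+s_\beta\mu|&|ts_\beta-dc_\beta|\\
\hat r_-&\sqrt t\,|s_\beta M_2+c_\beta\mu^*|&|tc_\beta-ds_\beta|
\end{array}
\end{equation}
Writing $\epsilon=w^2t\cos^22\beta/K^2$, we obtain
\begin{equation}\label{hs}
|\hat r_+|_H^2+|\hat r_-|_H^2=w^2\Big(\frac1K-\epsilon\Big),\qquad
(s_\beta^2-c_\beta^2)\big(|\hat r_+|_F^2-|\hat r_-|_F^2\big)
=\epsilon\,\frac{t^2-|d|^2}{t}\le\epsilon t .
\end{equation}
Up to signs, $\hat a_\pm=G[T^\mp,\M]\hat r_\pm/\sqrt2$. Eq.~(\ref{comm}) then gives
\begin{align}
|\hat a_+|^2+|\hat a_-|^2&\le\frac{w^2}{2(t+m_0^2)}
\Big[c_\beta^2\big(|\hat r_+|^2_{\bar F}+|\hat r_-|_F^2\big)
+s_\beta^2\big(|\hat r_-|^2_{\bar F}+|\hat r_+|_F^2\big)\Big]\nonumber\\
&\le\frac{w^2}{2(t+m_0^2)}\Big[c_\beta^2|\hat r_+|^2+s_\beta^2|\hat r_-|^2+\epsilon t\Big]
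\le\frac{w^2}{2}\Big[\frac1{(t+m_0^2)(t+m_C^2)}+\epsilon\Big].\label{as}
\end{align}
The $\epsilon$ terms of Eqs.~(\ref{hs}) and (\ref{as}) cancel in $Q$, leaving
$\hat Q\le M_W^2/[(t+m_0^2)(t+m_C^2)]$. With Eq.~(\ref{hat}) this proves
Eq.~(\ref{e3}), and hence Eqs.~(\ref{up}) and (\ref{low}).

\medskip
We add four remarks.

$(i)$ At fixed $\xi$, both bounds vanish at least as fast as $\ln m_s^2/m_s^2$, however
light the electroweakinos are. Without slepton flavour mixing, they apply to each
generation separately. Heavy staus and $\tau$ sneutrinos therefore decouple from
$\delta_\tau$, contrary to the mechanism of Ref.~\cite{BKM}.

$(ii)$ By Eq.~(\ref{qg}), the wino coupling on its own can raise $\delta_\ell$ only
through slepton isospin splitting. For $\xi=0$ its contribution is non-positive for
all $M_2$, $\mu$ and $\tan\beta$.

$(iii)$ The coefficient of $A_C$ in the wino term of Eq.~(\ref{low}) is optimal. Take
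$\tan\beta=1$, $M_2=-\mu=m$, $M_1\to\infty$, $y=0$ and an unmixed slepton doublet of
mass $m_s$. Then $m_0=m$ and $X^2=m_C^2=m^2+M_W^2$. The neutral wino mixes with one
higgsino through the same matrix $X$. One finds
$2|\hat a_\pm|^2=|\hat r_\pm|_H^2=M_W^2/(t+m_C^2)^2$, entirely in $F$. Thus, exactly,
\begin{equation}\label{att}
\delta_\ell=-\kappa g^2M_W^2J(m_C^2,m_C^2,m_s^2),
\end{equation}
and $-\delta_\ell/(\kappa g^2A_C)\to1$ as $M_W/m\to0$.

$(iv)$ The proof extends to the sparticle penguins of the $B-L$ model \cite{BKMU}.
There the bino is one of several singlet fermions, and the neutral scalars include
singlets and conjugate sneutrinos. We treat these extra scalars as orthogonal to the
charged sleptons, with $\iota$ vanishing on them. Eqs.~(\ref{q0})--(\ref{qy}) are then
unchanged. The part of $\Delta_k$ along the extra scalars is again a matrix element of
$D^\dagger$, so $\|\Delta_k\|^2\le2\Sigma$. The neutrino Yukawa coupling $y_\nu$ is
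handled like $y$, with $\nu\leftrightarrow\ell$. In Eq.~(\ref{comm}), $M_Z^2$ becomes
$M_W^2+M_B^2$, where $M_B$ is now the norm of the singlet--higgsino mixing. For
$M_B\le M_W$, Eqs.~(\ref{up}) and (\ref{low}) therefore hold with
\begin{equation}\label{BL}
\Sigma\to2\Sigma,\qquad y\to y+y_\nu,\qquad g'\to g_s ,
\end{equation}
where $g_s/\sqrt2$ is the norm of the lepton's coupling to singlet gauginos.

\medskip
Finally we turn to the boxes. Each contains a squark, a slepton, a neutralino and a
chargino. There are four graphs, according to which quark and which lepton couples
to the neutralino. At zero external momenta the loop measure is $\kappa\,t\,dt$. The
sfermion propagators have norms at most $1/(t+m_q^2)$ and $1/(t+m_s^2)$, where $m_q$ is
the lightest squark mass.

The two fermion propagators supply either two momenta or two masses. In the first
case angular averaging leaves a factor at most $1/(4t)$. The Fierz rearrangement
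multiplies it by 1 for $VL$ and $VR$, and by 2 for $SR$. In the second case each
propagator has norm at most $1/(2\sqrt t)$. The Fierz factors are then $\frac12$ for
$VL$, $VR$ and $SL$, and $\frac18$ for $T$.

The trace around the loop is bounded by these operator norms times the Euclidean
norms of the four vertices. Let $Y_f^0$ and $Y_f^\pm$ be the neutralino and chargino
parts of the coupling vector $Y_f$ of an external fermion. Then
$|Y_b^0||Y_c^\pm|+|Y_b^\pm||Y_c^0|\le|Y_b||Y_c|$, and likewise for the leptons. Summing
the four graphs gives, for arbitrary flavour and left-right mixing,
\begin{equation}\label{box}
|g_i^{\rm box}|\le c_i\,|Y_b||Y_c||Y_\ell||Y_\nu|\,\Omega,\qquad
\Omega=\frac{\kappa v^2}{2|V_{cb}|}\,\frac{\ln(m_q^2/m_s^2)}{m_q^2-m_s^2},
\end{equation}
with $c_i=\frac14,\frac14,\frac12,\frac18,\frac1{32}$ for $i=VL,VR,SR,SL,T$. Each $Y_f$
is taken with the chirality that $f$ has in operator $i$.

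\section{Experimental Constraints}\label{s4}

The bounds use no flavour data, and experiment enters only through the choice of
masses. LEP limits on charged sparticles lie near 100 GeV. Sneutrinos may be
lighter because of $D$-terms, and a bino-like neutralino may be massless. We
consider these cases too.

To estimate $\xi$, let $E=S_e^{1/2}\iota-\iota S_\nu^{1/2}$. It solves
$S_e^{1/2}E+ES_\nu^{1/2}=S_e\iota-\iota S_\nu$, so that
\begin{equation}\label{syl}
\xi\le\frac{\|m^2_{LR}\|+M_W^2+m_\tau^2}{m_{\tilde\ell}^{\rm min}+m_{\tilde\nu}^{\rm min}},
\end{equation}
where $m^2_{LR}$ is the left-right block of $S_e$. For equal stau soft masses $m_L$
one has $\xi\simeq|m_{LR}^2|/2m_L$. The vacuum metastability fit of Ref.~\cite{KY} then
allows $\xi$ up to about 150 GeV. This motivates our reference value, but we also
give results with $\xi$ unrestricted.

The difference $\delta_\tau-\delta_\mu$ is also probed directly. Comparing
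$\tau\to e\nu\bar\nu$ with $\mu\to e\nu\bar\nu$ gives $g_\tau/g_\mu=1.0010\pm0.0014$
\cite{HFLAV}. Up to leptonic boxes, this limits it to $3.8\times10^{-3}$ at $2\sigma$.
Such tests are known to constrain explanations of $R(D^{(*)})$ \cite{FPP}. By
contrast, the $\tau$ vertex cancels in the ratio
$\Gamma(\tau\to\mu\nu\bar\nu)/\Gamma(\tau\to e\nu\bar\nu)$ used in Refs.~\cite{BKM,BKMU}.

\section{Numerical Analysis}\label{s5}

All numbers below come from substitution in the closed formulae, using
\begin{equation}
J(a,a,a)=\frac1{2a},\qquad J(0,a,b)=\frac{\ln(b/a)}{b-a},\qquad
J(a,a,b)=\frac{bJ(0,a,b)-1}{b-a}.
\end{equation}
We take $g=0.653$, $g'=0.357$, $M_W=80.4$ GeV and $M_B=44$ GeV. We allow
$y_\tau\le0.72$ and $y_l\le0.043$, which at tree level corresponds to
$\tan\beta\le70$. The results, rounded upwards, are in Tab.~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{|cccc|cc|c|}
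\hline
$m_0$&$m_C$&$m_s$&$\xi$&$\delta_\tau\le$&$-\delta_l\le$&$\Delta R/R\le$\\\hline
173&173&1000&12&$5.9\times10^{-5}$&$9.0\times10^{-5}$&0.03\%\\
0&100&1000&150&$2.0\times10^{-4}$&$1.8\times10^{-4}$&0.08\%\\
300&300&300&150&$4.0\times10^{-4}$&$2.4\times10^{-4}$&0.13\%\\
100&100&100&150&$3.6\times10^{-3}$&$2.2\times10^{-3}$&1.2\%\\
0&100&100&150&$8.6\times10^{-3}$&$4.8\times10^{-3}$&2.7\%\\
100&100&100&any&$1.4\times10^{-2}$&$3.9\times10^{-3}$&3.6\%\\
0&90&60&any&$2.3\times10^{-2}$&$1.0\times10^{-2}$&6.6\%\\\hline
\end{tabular}
\caption{Limits on the lepton penguins, with masses in GeV. Each row covers all
spectra with larger masses and smaller $\xi$. The last two rows assume
$\Lambda\le10$ TeV.}\label{tab}
\end{table}

For a common lower bound $m\ge M_W$ and $\xi\le150$ GeV, we find
\begin{equation}\label{num}
\delta_\tau-\delta_l\le5.8\times10^{-3}\Big(\frac{100~{\rm GeV}}{m}\Big)^2 .
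\end{equation}
This is stronger than the limit from $\tau$ decays once $m>125$ GeV. For $y=\xi=0$
the coefficient drops to $1.6\times10^{-3}$. Eq.~(\ref{att}), with light selectron and
smuon doublets and decoupled staus, reaches $0.87\times10^{-3}$ asymptotically. In
that regime the full bound is within a factor 1.8 of the true maximum.

The first row of Tab.~\ref{tab} covers the benchmark in Tab.~2 of Ref.~\cite{BKM}.
We took $m_s=1$ TeV because its smallest slepton soft mass is 1033 GeV, and $\xi$
follows from Eq.~(\ref{syl}). The sparticle contribution quoted there,
$0.021+0.022=0.043$, is almost 300 times our limit on $\delta_\tau-\delta_l$.

The likely origin of the difference can be seen for an unmixed wino and a heavy
degenerate slepton doublet. Eq.~(\ref{q0}) then gives
\begin{equation}
V_\psi=\kappa g^2\Big(\ln\frac{\tilde\mu^2}{m_s^2}+\frac12\Big),\qquad
V_\phi=-\tfrac14V_\psi,\qquad-\tfrac12(Z_\nu+Z_\ell)=-\tfrac34V_\psi ,
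\end{equation}
which sum to zero. The sparticle formulae printed in Ref.~\cite{BKM} contain only
$V_\psi$. At the values quoted there, $\tilde\mu=1$ GeV and $m_s=4467$ GeV, one has
$|V_\psi|=0.044$. This suggests that the reported effect is an uncancelled logarithm,
although our bound does not rely on that diagnosis.

For the $B-L$ model, take $g_s\le0.7$, $M_B\le M_W$, $\xi\le150$ GeV and
$y+y_\nu\le1.5$ for each flavour. Eq.~(\ref{BL}) then gives
$\delta_\tau-\delta_l\le2.1\times10^{-3}(500~{\rm GeV}/m)^2$. Under these assumptions, a
penguin of size 0.05 would need a loop particle of about 100 GeV or less.

For the boxes we take $y_t,y_b\le1$ and $|V_{cb}|=0.041$. The squared norm $|Y_f|^2$ is
$\frac32g^2$ (for doublets only), plus $2g'^2$ times the squared hypercharge, plus the
squared higgsino couplings. This gives $|Y_f|\le1.63$, $1.43$, $0.81$ and $0.34$ for
$b_L$, $b_R$, $c_L$ and $c_R$. For the leptons, $|Y_f|^2\le1.23$, $1.30$ and $0.71$ for
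the $\tau$ doublet, $\tau_R$ and the light doublets. Eqs.~(\ref{RD}), (\ref{RDs}) and
(\ref{box}) then yield
\begin{equation}
|\Delta R(D)/R(D)|_{\rm box}\le2.95\,\Omega,\qquad
|\Delta R(D^*)/R(D^*)|_{\rm box}\le1.88\,\Omega .
\end{equation}
For $m_q\ge1.5$ TeV and $m_s\ge100$ GeV one has $\Omega\le0.0114$. Adding
Eq.~(\ref{num}) at $m=100$ GeV, penguins and boxes together raise $R(D)$ by at most
4.6\% and $R(D^*)$ by at most 3.4\%. These figures allow maximal squark flavour
violation and ignore every constraint from neutral currents.

\section{Conclusions}\label{s6}

We have written the one-loop correction to the $W\ell\nu$ coupling as a quadratic
form, Eq.~(\ref{master}), and bounded it from both sides over the whole MSSM parameter
space, Eqs.~(\ref{up}) and (\ref{low}). The wino term of the lower bound is optimal,
and Eq.~(\ref{box}) bounds the boxes for any flavour structure. For sleptons and
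electroweakinos above 100 GeV, squarks above 1.5 TeV and $\xi\le150$ GeV, these loops
fall well short of the central values of the measured excesses. The heavy-stau
enhancement proposed earlier is absent altogether.

Our results do not cover $R$-parity violation, loop corrections to charged Higgs
exchange, or the mixing of active neutrinos with heavy ones. Within the mass ranges
above, a supersymmetric explanation of the present central values would need a
contribution other than lepton penguins and boxes.

\begin{thebibliography}{99}
\bibitem{PR} HFLAV average, as quoted by M.~Prim and D.~J.~Robinson, arXiv:2611.15869.
\bibitem{Fang} HFLAV average, as quoted by W.-S.~Fang et al., arXiv:2606.17138.
\bibitem{BKM} D.~Boubaa, S.~Khalil and S.~Moretti, Int. J. Mod. Phys. A 34 (2019) 1950209, arXiv:1604.03416.
\bibitem{BKMU} D.~Boubaa, S.~Khalil, S.~Moretti and C.~S.~Un, arXiv:2212.14485.
\bibitem{CHP} P.~H.~Chankowski, R.~Hempfling and S.~Pokorski, hep-ph/9405281.
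\bibitem{HMY} K.~Hagiwara, S.~Matsumoto and Y.~Yamada, hep-ph/9507419.
\bibitem{KRM} A.~Kurylov and M.~J.~Ramsey-Musolf, hep-ph/0109222.
\bibitem{RST} M.~J.~Ramsey-Musolf, S.~Su and S.~Tulin, arXiv:0705.0028.
\bibitem{MPP} A.~Masiero, P.~Paradisi and R.~Petronzio, arXiv:0807.4721.
\bibitem{BER} S.~Bauman, J.~Erler and M.~J.~Ramsey-Musolf, arXiv:1204.0035.
\bibitem{KLPW} S.~Kraml, A.~Lessa, S.~Prakash and F.~Wilsch, arXiv:2506.05201.
\bibitem{BD} S.~D.~Drell and T.-M.~Yan, Phys. Rev. Lett. 24 (1970) 181;
S.~J.~Brodsky and S.~D.~Drell, Phys. Rev. D 22 (1980) 2236.
\bibitem{AG} R.~E.~Behrends and A.~Sirlin, Phys. Rev. Lett. 4 (1960) 186;
M.~Ademollo and R.~Gatto, Phys. Rev. Lett. 13 (1964) 264.
\bibitem{KY} T.~Kitahara and T.~Yoshinaga, arXiv:1303.0461.
\bibitem{HFLAV} HFLAV Collaboration, Eur. Phys. J. C 81 (2021) 226, arXiv:1909.12524.
\bibitem{FPP} F.~Feruglio, P.~Paradisi and A.~Pattori, arXiv:1606.00524.
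\end{thebibliography}

\end{document}
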